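\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\CalB}{\mathcal{B}}
\newcommand{\CalC}{\mathcal{C}}
\newcommand{\CalR}{\mathcal{R}}
\newcommand{\Oomega}{(\Omega,T)}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The remainder in Shubin's trace formula]{The optimal remainder in Shubin's trace formula for Delone dynamical systems}
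\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the remainder in Shubin's trace formula for operators of finite range on Delone sets. Uniformly in the energy, the eigenvalue counting function of a region is an ergodic integral, up to the size of the boundary times a logarithm. In dimension at least two the logarithm is necessary, even after averaging over the dynamical system. If the supremum norm in the energy is replaced by the norm of BMO, the remainder is of surface order.
\end{abstract}

\maketitle

\section*{Introduction}

An aperiodic solid is commonly described by a Delone dynamical system $\Oomega$ and a covariant family $A=(A_\omega)$ of operators on the spaces $\ell^2(\omega)$. Its integrated density of states can be defined by counting the eigenvalues of the restrictions of $A_\omega$ to large regions $Q\subset\RR^d$. It can also be defined through the trace on the von Neumann algebra of the system. Shubin's trace formula says that the two definitions agree. In this setting it was proved by Lenz and Stollmann \cite[Theorem 4.7]{LS03}, in the sense of weak convergence; see \cite{Shu,Hof,Kel} for its origins. For operators of finite range the convergence has since been shown to be uniform in the energy \cite{LS05,Elek,LMV,LV}. Our subject is the size of the remainder.

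The remainder has two sources. One is the speed of the ergodic theorem, which depends on the particular system. The other is geometric: the counting function is not additive in $Q$, so an error is made when it is replaced by an ergodic sum or integral. For a cube of side $\ell$, the best general bounds for this error that we know are of order $\ell^{d-1/2}$. They are proved for models on $\ZZ^d$ in \cite{LMV} and in \cite{KSSV}, where this term is singled out as the obstacle to better estimates. The natural guess is an error of surface order. We show that this guess is false for general regions, and that the correct order is
$$
b(Q)\,\log\Bigl(2+\frac{|Q|}{b(Q)}\Bigr),
$$
where $b(Q)$ is the volume of the unit neighbourhood of $\partial Q$. For the dilates of a convex body this is $\ell^{d-1}\log\ell$.

Section 1 fixes the setting. In Section 2 we compare the counting function with the local trace of the spectral projection. As a function of the energy, their difference is $O(b(Q))$ in BMO. This gives a remainder of surface order in every $L^p$ with $p<\infty$, and for every Lipschitz test function (Theorem \ref{thm:bmo}).

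In Section 3 we prove the bound displayed above, uniformly in the energy (Theorem \ref{thm:upper}). Both theorems hold for every $\omega$ and every region. Neither requires ergodicity, minimality or finite local complexity.

The last two sections show that the logarithm cannot be replaced by any function of slower growth if $d\ge2$ (Theorem \ref{thm:lower}). The regions are triangles, or prisms over triangles. In Section 4 we construct quadratic forms whose signatures distinguish a triangle from its negative by a fixed amount on each of many scales. In Section 5 these forms are turned into operators on a strictly ergodic system.

Two remarks on the scope are in order. First, all estimates concern operators of finite range. The qualitative formula for the whole $C^*$-algebra follows from them by approximation, as in \cite{LS03}. Second, the operators in the lower bound are built for that purpose. We make no claim that the logarithm occurs for a given model, such as the Laplacian of a Penrose tiling.

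\section{Delone dynamical systems and operators of finite range}

This section recalls what we need from \cite{LS03} and records two elementary estimates.

A set $\omega\subset\RR^d$ is an \emph{$(r,R)$-set} if its points have mutual distance at least $2r$ and every closed ball $B_R(x)$ meets it. An \emph{$(r,R)$-system} $\Oomega$ is a translation invariant family of such sets which is closed in the natural topology. It has \emph{finite local complexity} if for each $\rho$ there are only finitely many patterns $(\omega-p)\cap B_\rho(0)$ with $p\in\omega\in\Omega$.

\begin{definition}
An \emph{operator of range $s$} is a family $A=(A_\omega)$ of operators on $\ell^2(\omega)$ whose kernel $A_\omega(p,q)$ is bounded, continuous in $(p,\omega,q)$, invariant under simultaneous translations, and zero for $|p-q|\ge s$. The kernel is \emph{locally determined}, with radius $s'$, if it depends only on $q-p$ and $(\omega-p)\cap B_{s'}(0)$.
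\end{definition}

In Sections 1--3, $A$ is a selfadjoint operator of range $s$ on an $(r,R)$-system, and $C$ denotes constants which depend only on $d,r,R,s$. A \emph{region} is a nonempty bounded Borel set $Q\subset\RR^d$. We write $A_\omega|_Q$ for the compression of $A_\omega$ to $\ell^2(\omega\cap Q)$ and put
$$
n_\omega(Q)(E):=\#\{\text{eigenvalues of $A_\omega|_Q$ in }(-\infty,E]\}.
$$
Norms of such functions refer to the variable $E$, and integrals over other variables are taken for each fixed $E$.

An invariant probability measure $\mu$ on $\Omega$ defines a trace $\tau$ on the bounded measurable covariant families $B$. By \cite[Section 3]{LS03},
\begin{equation}\label{eq:tau}
\int_\Omega\tr(B_\omega|_Q)\,d\mu(\omega)=|Q|\,\tau(B)
\end{equation}
for all regions $Q$. The \emph{integrated density of states} is $N_A(E):=\tau(\chi_{(-\infty,E]}(A))$.

Let $\partial_tQ$ be the set of points at distance less than $t$ from $\partial Q$, and put
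$$
b(Q):=|\partial_1Q|,\qquad b^*(Q):=b(Q)\log\bigl(2+|Q|/b(Q)\bigr).
$$

\begin{lemma}\label{lem:geo}
Let $\omega$ be an $(r,R)$-set and $Q$ a region.
\begin{itemize}
\item[(a)] $|\partial_tQ|+\#(\omega\cap\partial_tQ)\le C(1+t)^d\,b(Q)$ for $t>0$.
\item[(b)] $\#(\omega\cap Q)\le C(|Q|+b(Q))$.
\item[(c)] $\#\{p\in\omega:\chi_Q(p)\ne\chi_Q(p-w)\}\le C(1+|w|)\,b(Q)$ for $w\in\RR^d$.
\end{itemize}
\end{lemma}

\begin{proof}
A maximal $2$-separated subset of $\partial Q$ has at most $Cb(Q)$ points, and the balls of radius $t+2$ around them cover $\partial_tQ$. This gives (a). The open balls of radius $r$ around the points of $(\omega\cap Q)\setminus\partial_rQ$ are disjoint and lie in $Q$, which gives (b). For (c) let $m=\lfloor|w|\rfloor+1$. Each point counted satisfies $p-iw/m\in\partial_1Q$ for some $0\le i<m$. Now apply (a) to the sets $\omega-iw/m$.
\end{proof}

\begin{lemma}\label{lem:add}
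Let $Q$ be the disjoint union of finitely many regions $Q_i$. Then $\|n_\omega(Q)-\sum_in_\omega(Q_i)\|_\infty$ is at most the number of points of $\omega\cap Q$ which have distance less than $s$ from a part other than their own.
\end{lemma}

\begin{proof}
This number bounds the rank of $A_\omega|_Q-\bigoplus_iA_\omega|_{Q_i}$. The claim follows from the min-max principle.
\end{proof}

\section{Compressions and a remainder of surface order}

In this section we compare the eigenvalues of a compression with the local spectral measure of the full operator. The estimate comes from a bounded subharmonic function, which we construct first.

Let $\HH_m$ be the convex set of complex $m\times m$ matrices with positive definite imaginary part. On it $\log\det$ has a holomorphic branch with imaginary part in $(0,\pi m)$. For $U,V,Z\in\HH_m$ and $Y=\im Z$ put
$$
S=1-2iY^{1/2}(U+Z)^{-1}Y^{1/2},\qquad \tilde S=1-2iY^{1/2}(V-Z^*)^{-1}Y^{1/2},
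$$
and $\theta=\im\log\det(U+Z)$. The matrices $S$ and $\tilde S$ are the Cayley transforms of
\begin{equation}\label{eq:norm}
Y^{-1/2}(U+\operatorname{Re}Z)Y^{-1/2}\quad\text{and}\quad Y^{-1/2}(V-\operatorname{Re}Z)Y^{-1/2},
\end{equation}
so they are strict contractions. Multiplying out, we find
\begin{equation}\label{eq:SS}
1-S\tilde S=2iY^{1/2}(U+Z)^{-1}(U+V)(V-Z^*)^{-1}Y^{1/2}.
\end{equation}
With the Hilbert--Schmidt norm $\|\cdot\|_2$, define
$$
\beta_Z(U,V):=\log|\det(1-S\tilde S)|+\|S\|_2^2+\theta^2/m,\qquad \beta:=\sup_{Z\in\HH_m}\beta_Z .
$$
Clearly $\beta\le12m$. Since $Z=-U^*$ gives $S=0$, we also have $\beta\ge0$.

\begin{lemma}\label{lem:max}
There is an absolute constant $C_0\ge1$ such that $\beta_Z(U,V)>\beta(U,V)-1$ implies $\|(1-S\tilde S)^{-1}\|\le C_0$.
\end{lemma}

\begin{proof}
Replace $U,V$ by the matrices \eqref{eq:norm} and every $Z'$ by $Y^{-1/2}(Z'-\operatorname{Re}Z)Y^{-1/2}$. For each $Z'$ this preserves $\theta$ and conjugates $S,\tilde S$ by one unitary matrix. We may therefore assume $Z=i$.

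Let $e$ be a unit vector and $\delta=|(1-S\tilde S)e|$. Let $S_F,\tilde S_F$ be the compressions of $S,\tilde S$ to $F=\operatorname{span}(e,\tilde Se)$. The vector $(1-S_F\tilde S_F)e$ is the projection of $(1-S\tilde S)e$ onto $F$. Hence $|\det(1-S_F\tilde S_F)|\le2\delta$.

Write $S_F=1-2i(u+i)^{-1}$ and $\tilde S_F=1-2i(v+i)^{-1}$, with $u,v$ of positive definite imaginary part on $F$. Then $(u+i)^{-1}$ and $(v+i)^{-1}$ are the compressions of $(U+i)^{-1}$ and $(V+i)^{-1}$. For $Z'=\zeta\oplus i$ on $F\oplus F^\perp$ with $\im\zeta>0$, it follows that
$$
\frac{\det(U+Z')}{\det(U+i)}=\frac{\det(u+\zeta)}{\det(u+i)},\qquad
\frac{\det(V-Z'^*)}{\det(V+i)}=\frac{\det(v-\zeta^*)}{\det(v+i)} .
$$
By \eqref{eq:SS}, the passage from $i$ to $Z'$ thus multiplies $|\det(1-S\tilde S)|$ by the same factor as the passage from $i$ to $\zeta$ does for the pair $(u,v)$. Take $\zeta=-u^*$. Then this factor is $|\det(1-S_F\tilde S_F)|^{-1}\ge1/(2\delta)$.

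Meanwhile $S$ changes by a matrix of rank at most $6$, so $\|S\|_2^2$ changes by at most $6$. By the first identity above and continuity in $\zeta$, the number $\theta$ changes by at most $2\pi$, and hence $\theta^2/m$ by at most $4\pi^2$. Therefore
$$
1>\beta_{Z'}-\beta_Z\ge-\log(2\delta)-6-4\pi^2,
$$
which bounds $\delta$ from below.
\end{proof}

\begin{prop}\label{prop:bmo}
Let $H$ be a bounded selfadjoint operator and $P$ an orthogonal projection of finite rank. Let $H_1$ be the compression of $H$ to the range of $P$, and let $m$ be the rank of $PH(1-P)$. Then
$$
\xi(E):=\tr\chi_{(-\infty,E]}(H_1)-\tr\bigl(P\chi_{(-\infty,E]}(H)P\bigr)
$$
satisfies $\|\xi\|_{\BMO}\le Cm$ with an absolute constant $C$.
\end{prop}

\begin{proof}
We may assume $m\ge1$. The function $\xi$ has bounded variation and compact support. Denote Poisson extensions to the upper half plane by a hat. Then $\pi\hat\xi=\im\Xi$, where $\Xi(z)=\int\xi(E)(E-z)^{-1}dE$.

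Let $H_2$ be the compression of $H$ to $\ker P$, and write $PH(1-P)=J_1J_2^*$ with injective maps $J_1,J_2$ from $\CC^m$ into the range and the kernel of $P$. The functions
$$
U(z)=J_1^*(H_1-z)^{-1}J_1,\qquad V(z)=-\bigl(J_2^*(H_2-z)^{-1}J_2\bigr)^{-1}
$$
map the upper half plane into $\HH_m$. Integration by parts and the Schur complement formula give
$$
\Xi'(z)=\tr(H_1-z)^{-1}-\tr P(H-z)^{-1}P=\tr\bigl(U'(U+V)^{-1}\bigr).
$$

From now on $S,\tilde S,\theta,\beta_Z,\beta$ are functions of $z$, through $U$ and $V$. We differentiate the logarithm of the determinant of \eqref{eq:SS} in the direction $U'$, keeping $V$ fixed, and obtain
$$
\Xi'=\tr\bigl(U'(U+Z)^{-1}\bigr)-\tr\bigl((1-S\tilde S)^{-1}S'\tilde S\bigr).
$$
The first term of $\beta_Z$ is harmonic, so
$$
\Delta\beta_Z=4\|S'\|_2^2+\tfrac2m\bigl|\tr\bigl(U'(U+Z)^{-1}\bigr)\bigr|^2 .
$$
Wherever $\beta_Z>\beta-1$, Lemma \ref{lem:max} and the Cauchy--Schwarz inequality now yield
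\begin{equation}\label{eq:sub}
\Delta(\hat\xi^2)=2\pi^{-2}|\Xi'|^2\le C_0^2m\,\Delta\beta_Z .
\end{equation}

The holomorphic functions $S,\tilde S$ and the harmonic functions $\theta$ are bounded uniformly in $Z$. So the family $(e^{\beta_Z})$ is locally equicontinuous. Since $\beta\ge0$, it follows that $\beta$ is continuous. It also follows that each $z_0$ is the centre of a disc on which $\beta_Z>\beta-1$ for all $Z$ with $\beta_Z(z_0)>\beta(z_0)-\frac12$. For these $Z$ the function $C_0^2m\beta_Z-\hat\xi^2$ is subharmonic on the disc, by \eqref{eq:sub}. Taking the supremum in the mean value inequality at $z_0$, we see that $C_0^2m\beta-\hat\xi^2$ is subharmonic.

Hence $C_0^2m\beta+\widehat{\xi^2}-\hat\xi^2$ is a bounded subharmonic function. Its upper limit is at most $12C_0^2m^2$ at every point of continuity of $\xi$, that is, at all but countably many boundary points. By the extended maximum principle \cite[Theorem 3.6.9]{Ran} the same bound holds in the half plane. Thus $\widehat{\xi^2}-\hat\xi^2\le12C_0^2m^2$. On $I=[x-y,x+y]$ the Poisson kernel of $x+iy$ is at least $1/(\pi|I|)$, and we conclude that
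$$
\frac1{|I|}\int_I|\xi(E)-\hat\xi(x+iy)|^2dE\le12\pi C_0^2m^2 .
$$
This is the assertion.
\end{proof}

\begin{theorem}\label{thm:bmo}
For every $\omega\in\Omega$ and every region $Q$, the function
$$
\xi_{\omega,Q}(E):=n_\omega(Q)(E)-\tr\bigl(\chi_{(-\infty,E]}(A_\omega)|_Q\bigr)
$$
satisfies
$$
\|\xi_{\omega,Q}\|_{\BMO}\le Cb(Q),\qquad \|\xi_{\omega,Q}\|_{L^p}\le Cp\,\|A\|^{1/p}\,b(Q)\quad(1\le p<\infty).
$$
In particular, for every Lipschitz function $\varphi$,
\begin{equation}\label{eq:lip}
\bigl|\tr\varphi(A_\omega|_Q)-\tr\bigl(\varphi(A_\omega)|_Q\bigr)\bigr|\le C\,\|A\|\,\|\varphi'\|_\infty\,b(Q).
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:bmo} to $H=A_\omega$ and the projection onto $\ell^2(\omega\cap Q)$. Here $m\le\#(\omega\cap\partial_sQ)\le Cb(Q)$. The function $\xi_{\omega,Q}$ vanishes outside $[-\|A\|,\|A\|]$. So its mean over $[-2\|A\|,2\|A\|]$ is at most twice its BMO norm in modulus, and the $L^p$ bound follows from the John--Nirenberg inequality \cite[Chapter VI]{Gar}. The left side of \eqref{eq:lip} equals $|\int\varphi'\xi_{\omega,Q}\,dE|$.
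\end{proof}

The second trace in \eqref{eq:lip} is an ergodic sum with mean $|Q|\tau(\varphi(A))$. The central step in the proof of \cite[Theorem 4.7]{LS03} is that the left side of \eqref{eq:lip} is $o(|Q|)$. The order $b(Q)$ is optimal, as $\varphi(E)=E^2$ and the adjacency operator of $\ZZ^d$ show. For functions with bounded second derivative, a bound of this order is due to Laptev and Safarov \cite{LaS}. For Lipschitz functions, the perturbation theory of \cite{NP} gives estimates in the weak trace class, which do not control the trace. Deriving a BMO estimate from a bounded subharmonic function is a standard device, known as Uchiyama's lemma.

\section{The counting function as an ergodic integral}

We turn to estimates which are uniform in the energy. For these we replace the local trace by another local quantity with the same mean.

\begin{theorem}\label{thm:upper}
There is a Borel function $(\omega,E)\mapsto f_\omega(E)$ with $|f|\le C$ such that
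\begin{equation}\label{eq:upper}
\Bigl\|n_\omega(Q)-\int_Qf_{\omega-t}\,dt\Bigr\|_\infty\le C\,b^*(Q)
\end{equation}
for every $\omega\in\Omega$ and every region $Q$. For every invariant probability measure $\mu$ we have $\int_\Omega f_\omega\,d\mu=N_A$, and hence
\begin{equation}\label{eq:mean}
\Bigl\|\int_\Omega n_\omega(Q)\,d\mu(\omega)-|Q|\,N_A\Bigr\|_\infty\le C\,b^*(Q).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Lambda_k=[0,2^k)^d$. For a Borel set $X$ and $t\in\RR^d$ put
$$
\delta_k(X,t):=n_\omega\bigl(X\cap(\Lambda_k+t)\bigr)-\sum_{\Lambda'}n_\omega\bigl(X\cap(\Lambda'+t)\bigr).
$$
For $k\ge1$ the sum runs over the $2^d$ cubes of side $2^{k-1}$ which make up $\Lambda_k$. For $k=0$ it is empty. Let $W_0=\Lambda_0$. For $k\ge1$ let $W_k$ be the set of points of $\Lambda_k$ within distance $s$ of one of the $d$ bisecting hyperplanes. Both $|W_k|$ and $\#(\omega\cap(W_k+t))$ are at most $C2^{k(d-1)}$. Lemma \ref{lem:add} gives
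\begin{align}
\|\delta_k(X,t)\|_\infty&\le\#\bigl(\omega\cap X\cap(W_k+t)\bigr),\label{eq:d1}\\
\|\delta_k(Q,t)+\delta_k(Q^c,t)-\delta_k(\RR^d,t)\|_\infty&\le2\,\#\bigl(\omega\cap\partial_sQ\cap(\Lambda_k+t)\bigr).\label{eq:d2}
\end{align}
Define
$$
f^k_\omega:=2^{-kd}\delta_k(\RR^d,0),\qquad f_\omega:=\sum_{k\ge0}f^k_\omega .
$$
Then $\|f^k_\omega\|_\infty\le C2^{-k}$, and covariance gives $f^k_{\omega-t}=2^{-kd}\delta_k(\RR^d,t)$.

We first estimate the error on one scale. Use \eqref{eq:d1} with $X=Q$ if $t\notin Q$. If $t\in Q$, use \eqref{eq:d2} together with \eqref{eq:d1} for $X=Q^c$. In both cases $\|\delta_k(Q,t)-\chi_Q(t)\delta_k(\RR^d,t)\|_\infty$ is at most
$$
2\,\#\bigl(\omega\cap\partial_sQ\cap(\Lambda_k+t)\bigr)+\#\{p\in\omega\cap(W_k+t):\chi_Q(p)\ne\chi_Q(t)\}.
$$
The integral of this expression over $t\in\RR^d$ is
$$
2^{kd+1}\#(\omega\cap\partial_sQ)+\int_{W_k}\#\{p\in\omega:\chi_Q(p)\ne\chi_Q(p-w)\}\,dw,
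$$
which is at most $C2^{kd}b(Q)$ by Lemma \ref{lem:geo}. Therefore
\begin{equation}\label{eq:scale}
\Bigl\|2^{-kd}\int_{\RR^d}\delta_k(Q,t)\,dt-\int_Qf^k_{\omega-t}\,dt\Bigr\|_\infty\le Cb(Q).
\end{equation}

The sum over the scales telescopes:
$$
\sum_{k=0}^K2^{-kd}\int_{\RR^d}\delta_k(Q,t)\,dt=2^{-Kd}\int_{\Lambda_K}\sum_{z\in2^K\ZZ^d}n_\omega\bigl(Q\cap(\Lambda_K+z+t)\bigr)\,dt .
$$
A given point lies within distance $s$ of the faces of the shifted grid for a fraction at most $2ds2^{-K}$ of all $t\in\Lambda_K$. By Lemmas \ref{lem:add} and \ref{lem:geo}, the right side thus differs from $n_\omega(Q)$ by at most $C2^{-K}(|Q|+b(Q))$. The terms $f^k$ with $k>K$ contribute at most $C2^{-K}|Q|$ to $\int_Qf_{\omega-t}\,dt$. Choose $K$ minimal with $2^K\ge2+|Q|/b(Q)$. Summing \eqref{eq:scale} over $k\le K$ gives \eqref{eq:upper}.

By invariance of $\mu$,
$$
\sum_{k=0}^K\int_\Omega f^k_\omega\,d\mu=2^{-Kd}\int_\Omega n_\omega(\Lambda_K)\,d\mu .
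$$
These right continuous functions converge uniformly to $\int f_\omega\,d\mu$. By Theorem \ref{thm:bmo} and \eqref{eq:tau}, their $L^1$ distance from $N_A$ tends to zero. So $\int f_\omega\,d\mu=N_A$ almost everywhere, and by right continuity everywhere. Integrating \eqref{eq:upper} gives \eqref{eq:mean}.
\end{proof}

Under finite local complexity the ergodic integral is controlled by pattern frequencies. Let $\nu(P)$ be the $\mu$-mean number of occurrences per unit volume of a pattern $P$ of radius $\rho$, and put
$$
\varepsilon_\rho(\omega,Q):=\sum_P\bigl|\#\{p\in\omega\cap Q:(\omega-p)\cap B_\rho(0)=P\}-\nu(P)|Q|\bigr| .
$$

\begin{coro}\label{cor:flc}
Let $\Oomega$ have finite local complexity, and let the kernel of $A$ be locally determined with radius $s'$. Put $a=\sqrt d+s'+2R$. Then, for every $\omega\in\Omega$ and every region $Q$,
$$
\bigl\|n_\omega(Q)-|Q|N_A\bigr\|_\infty\le Cb^*(Q)+C\sum_{k\ge0}2^{-k}\varepsilon_{a2^k}(\omega,Q).
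$$
\end{coro}

\begin{proof}
The Voronoi cell of $p\in\omega$ lies in $B_R(p)$ and is determined by $\omega\cap B_{2R}(p)$. So the integral of $f^k_{\omega-t}$ over this cell is a function $\Psi_k(P_p)$ of the pattern $P_p$ of radius $a2^k$ at $p$, and $\|\Psi_k(P_p)\|_\infty\le C2^{-k}$. By Lemma \ref{lem:geo}(a),
$$
\int_Qf^k_{\omega-t}\,dt=\sum_{p\in\omega\cap Q}\Psi_k(P_p)+O(2^{-k}b(Q)).
$$
Averaging over $\mu$ and taking large cubes for $Q$, we get $\int f^k_\omega\,d\mu=\sum_P\nu(P)\Psi_k(P)$. Subtract $|Q|$ times this identity from the preceding one, sum over $k$, and apply Theorem \ref{thm:upper}.
\end{proof}

In a uniquely ergodic system, $\varepsilon_\rho(\omega,Q)/|Q|$ tends to zero along van Hove sequences, uniformly in $\omega$. So the corollary is a quantitative form of the uniform convergence theorem of \cite{LS05}. Averaging over the positions of a grid is taken from \cite{LMV}. There one scale $M$ is used, which leads to the geometric error $\ell^d/M+M\ell^{d-1}$ for a cube of side $\ell$. Working with all dyadic scales at the price of a logarithm goes back to Courant's estimate in Weyl's law \cite{Cou}. That almost additive functions are ergodic sums up to $o(|Q|)$ is known in great generality; see \cite{Cun,BI}.

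\begin{remark}
For a cube the logarithm in \eqref{eq:mean} is superfluous. One tiles a much larger cube by its translates and applies Lemma \ref{lem:add}; compare \cite[Corollary 1]{LMV}. The lower bound will therefore use a shape which does not tile by translations.
\end{remark}

\section{Circuits of quadratic forms and their gain}

This section is finite dimensional and independent of the preceding ones. Its goal is Proposition \ref{prop:tiles}.

The signature $\sg q$ of a real quadratic form is the number of its positive eigenvalues minus the number of its negative ones. For a symmetric matrix $G$ we write $G[w]=w\cdot Gw$. We use the following standard facts, in which $X$ is a linear map.
\begin{itemize}
\item[(S1)] Restriction to a subspace of codimension $k$ changes $\sg$ by at most $k$.
\item[(S2)] If $G$ is invertible, then
$$\sg\bigl(q(x)+G[w]+2w\cdot Xx\bigr)=\sg G+\sg\bigl(q(x)-G^{-1}[Xx]\bigr).$$
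\item[(S3)] $\sg\bigl(q(x)+y\cdot Xx\bigr)=\sg(q|_{\ker X})$, where the left side is a form in $(x,y)$.
\item[(S4)] Small perturbations of a nondegenerate form have the same signature.
\end{itemize}

\begin{definition}
A \emph{circuit} $\CalB$ consists of finitely many real variables, each attached to one or two points of $\RR^2$, called \emph{sites}, and of a quadratic form $q_a$ for each site $a$, in the variables attached to $a$. A variable with two sites is a \emph{wire}. The other variables are \emph{private}. The number of all variables is denoted by $|\CalB|$. For $Q\subset\RR^2$ we put
$$
q_Q:=\sum_{a\in Q}q_a,\qquad\sigma_\CalB(Q):=\sg q_Q .
$$
The circuit is \emph{regular} if every $q_Q$ is nondegenerate in the variables attached to sites in $Q$.
\end{definition}

In a direct sum of circuits the variables are disjoint and forms at common sites are added. Then the functions $\sigma$ add as well. The negative of a circuit has the forms $-q_a$.

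Fix three unit vectors at angles of $120^\circ$, and let $\lambda_1,\lambda_2,\lambda_3$ be the scalar products with them. Thus $\lambda_1+\lambda_2+\lambda_3=0$.

\begin{definition}
The \emph{gain} of a circuit $\CalB$, with $\sigma=\sigma_\CalB$, is
$$
\gamma(\CalB):=\sum_{i=1}^3\int_\RR\Bigl(\sigma(\{\lambda_i>t\})-\sigma(\{\lambda_i<t\})+\sgn(t)\,\sigma(\RR^2)\Bigr)dt .
$$
Its \emph{length} $\len(\CalB)$ is the sum of $\max_i|\lambda_i(p-p')|$ over all wires, where $p,p'$ are the sites of the wire.
\end{definition}

The integrands have compact support. Translation by $a$ adds $2\lambda_i(a)\sigma(\RR^2)$ to the $i$th integral, and replacing $\lambda_i$ by $-\lambda_i$ changes its sign. The following properties are now immediate.
\begin{itemize}
\item[(G1)] The gain is linear in $\sigma$, invariant under translations, and homogeneous of degree one under dilations. It vanishes if $\sigma$ is an additive set function.
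\item[(G2)] The gain is invariant under rotations by $120^\circ$. It changes sign under reflection in a line $\{\lambda_i=t\}$.
\item[(G3)] If $\sigma_\CalB(\RR^2)=\sigma_{\CalB'}(\RR^2)$, then
$$|\gamma(\CalB)-\gamma(\CalB')|\le\sum_{i,\pm}\int_\RR\bigl|(\sigma_\CalB-\sigma_{\CalB'})(\{\pm\lambda_i>t\})\bigr|\,dt .$$
\end{itemize}
The gain is modelled on the Hadwiger--Glur invariants \cite{HG}, which show that a triangle cannot be cut up and reassembled into its negative by translations.

\begin{lemma}\label{lem:reg}
Every circuit can be made regular, without lowering its gain, by a change of the forms $q_a$ alone.
\end{lemma}

\begin{proof}
Add to each $q_a$ the sum of the squares of the variables attached to $a$, multiplied by $\pm\epsilon$. For small $\epsilon>0$ both circuits $\CalB_\pm$ are regular and $\sigma_{\CalB_+}+\sigma_{\CalB_-}=2\sigma_\CalB$. Take the one with the larger gain.
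\end{proof}

We first show that the gain is not bounded by the length. The wires in the proof form diamond graphs, which are familiar from metric embedding theory \cite{NR}.

\begin{lemma}\label{lem:seed}
The ratio $\gamma(\CalB)/\len(\CalB)$ is unbounded above on circuits of positive length.
\end{lemma}

\begin{proof}
Fix an integer $J\ge1$ and use $(\lambda_1,\lambda_2)$ as coordinates. A wire from $p$ to $p'$ has \emph{type} $j\in\{0,\dots,2J\}$ if $p'-p=h(j,2J-j)$ with $h>0$. Its length is then $2Jh$.

Suppose that a regular circuit has two wires $x_1,x_2$ from $p$ to $p'$, of type $0<j<2J$. We describe an operation which preserves the length and raises the gain by $4h$. Put
$$
u_{1,2}=p+\tfrac h2(j\pm1,\,2J-j\mp1),\qquad
g=-\begin{pmatrix}1&2\\2&1\end{pmatrix},\qquad g^{-1}=\frac13\begin{pmatrix}1&-2\\-2&1\end{pmatrix}.
$$
Split the two wires into private variables $x\in\RR^2$ at $p$ and $x'\in\RR^2$ at $p'$. For $i=1,2$ introduce a wire $w_i$ from $p$ to $u_i$ and a wire $y_i$ from $u_i$ to $p'$. With a small $\epsilon>0$, add the forms
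$$
g[w]+2\epsilon\,w\cdot x\ \text{ at }p,\qquad 2w_iy_i\ \text{ at }u_i,\qquad g^{-1}[y+\epsilon x']\ \text{ at }p'.
$$
The four new wires have length $Jh$ each. Two have type $j+1$ and two have type $j-1$.

For each $i$, the values of $\lambda_i$ at $u_1$ and $u_2$ lie between those at $p$ and $p'$. So a half plane $Q=\{\pm\lambda_i>t\}$ contains none of the four points, all of them, or exactly one of $p,p'$. In the first case nothing has changed. In the second case, and for $Q=\RR^2$, we eliminate $w$ by (S2). As $\sg g=0$, this leaves of the new terms only
$$
g^{-1}[y+\epsilon x']-g^{-1}[y+\epsilon x]=2\epsilon\,y\cdot g^{-1}(x'-x)+\epsilon^2\bigl(g^{-1}[x']-g^{-1}[x]\bigr).
$$
By (S3) they impose $x=x'$, so $\sigma(Q)$ is again unchanged.

In the third case let $I=\{k:u_k\in Q\}$. If $p\in Q$, then as $\epsilon\to0$ the new form $q_Q$ tends to the direct sum of the old one and $g[w]+2\sum_{k\in I}w_ky_k$. Both summands are nondegenerate. By (S3) the second has signature $-1$ if $|I|=1$, and $0$ otherwise. If $p'\in Q$, the second summand is $g^{-1}[y]+2\sum_{k\in I}w_ky_k$. It is nondegenerate, with signature $+1$ if $|I|=1$ and $0$ otherwise. By (S4) these numbers are the changes of $\sigma(Q)$ for small $\epsilon$.

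For $i=1,2$ the line $\{\lambda_i=t\}$ separates $u_1$ from $u_2$ for $t$ in an interval of length $h$, and then $p'\in\{\lambda_i>t\}$. For $i=3$ it never does. So the gain has grown by $4h$.

Now start with one wire of type $J$ and zero forms. In each round, replace the circuit by the direct sum of two copies of it. Then apply the operation successively to every wire of type $0<j<2J$ and its copy, using Lemma \ref{lem:reg} before each application. The round raises $\gamma/\len$ by at least $\pi/J$, where $\pi$ is the fraction of the length carried by types $0<j<2J$. From round to round, the distribution of the length over the types evolves as a simple random walk started at $J$ and stopped at $0$ and $2J$. The sum of all these fractions is the expected stopping time $J^2$. Hence $\gamma/\len$ eventually exceeds $J-1$.
\end{proof}

This construction needs about $J^2$ scales to reach the ratio $J$, so it would give only the square root of a logarithm. We use it once, with a fixed $J$, to obtain a wiring plan which can be iterated without this loss.

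Let $\TT$ be the triangular lattice whose unit edges are parallel to the lines $\{\lambda_i=0\}$. Colour its points by $0,1,2$ so that neighbours differ. The edges with end colours $0$ and $1$ form a honeycomb. Two honeycomb edges with a common end are called \emph{adjacent}. They enclose an angle of $120^\circ$ and span a rhombus made of two unit triangles. In a \emph{honeycomb circuit} the sites are midpoints of honeycomb edges, and wires join adjacent edges only. Thus each site has an edge and each wire has a rhombus.

\begin{lemma}\label{lem:plan}
There are integers $m,\kappa\ge2$ and a honeycomb circuit $\CalC$ with the following properties. Its edges and rhombi lie in a lattice triangle of side $m$. Each unit triangle lies in the rhombi of at most $\kappa$ wires. Finally,
$$
\gamma(\CalC)\ge120\,|\CalC|+2\kappa m^2 .
$$
\end{lemma}

\begin{proof}
Dilate a circuit $\CalB$ by a large factor $D$ and move each site to a nearest midpoint of a honeycomb edge. Distinct sites stay distinct. By (G3) the gain is $D\gamma(\CalB)+O(1)$ as $D\to\infty$.

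Replace each wire by wires $x_1,\dots,x_k$ along a shortest path of adjacent edges. At the site between $x_i$ and $x_{i+1}$ add a private variable $y_i$ and the form $y_i(x_i-x_{i+1})$. At the two ends use $x_1$ and $x_k$ in place of the old variable. The resulting honeycomb circuit $\CalC_0$ satisfies $|\CalC_0|\le C_1D\len(\CalB)+O(1)$ with an absolute constant $C_1$.

By (S3), a path affects $\sigma(Q)$ only if both its ends lie in $Q$ and one of its sites does not. In that case the old variable is split in two, which changes $\sigma(Q)$ by at most one. The steps of the paths are shorter than $1$, so (G3) gives
$$
\gamma(\CalC_0)\ge D\gamma(\CalB)-6|\CalC_0|-O(1).
$$
By Lemma \ref{lem:seed} we can choose $\CalB$ with $\gamma(\CalB)>140\,C_1\len(\CalB)$, and then $D$ so large that $\gamma(\CalC_0)\ge134|\CalC_0|$. Put $\kappa=|\CalC_0|$.

Let $\CalC$ be the direct sum of all colour preserving translates of $\CalC_0$ whose edges and rhombi lie in a fixed lattice triangle of side $m$. A fundamental cell of these translations consists of six unit triangles. So there are at least $m^2/7$ summands if $m$ is large, and $\gamma(\CalC)-120|\CalC|\ge14\kappa m^2/7$. A unit triangle lies in at most one lattice translate of a given rhombus, hence in the rhombi of at most $\kappa$ wires.
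\end{proof}

\begin{definition}
Let $L\ge2$ and $n\ge1$ be integers. An \emph{$(L,n)$-tile} is a circuit whose sites are points of $\TT$ in a closed lattice triangle of side $L$, and whose wires run along unit edges not contained in the boundary of the triangle, at most $n$ along each.
\end{definition}

The idea is to realize the wires of $\CalC$ by tiles which already have a gain. This is possible because a tile and the negative of its mirror image have the same gain, while together they behave like a bundle of wires. The latter fact is a discrete analogue of the complementary media of optics \cite{PR}.

\begin{lemma}\label{lem:cable}
Suppose that there is an $(L,n)$-tile of gain at least $\gamma_0$, and put $M=n(L-1)$. Let $o$ be an obtuse corner of a lattice rhombus of side $L$. For $0<j<L$ let $a_j,a_j'$ be the points at distance $j$ from $o$ on the two sides at $o$. Let $x,x'\in\RR^M$ be private variables, $n$ of them at each $a_j$ and at each $a_j'$, respectively. Then there is a circuit in the rhombus, called a \emph{cable}, with the following properties.
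\begin{itemize}
\item[(a)] It consists of an $(L,n)$-tile of gain at least $\gamma_0$ on each of the two equilateral halves of the rhombus, the variables $x,x'$, further private variables $y\in\RR^M$, and coupling terms which vanish for $x=x'=y=0$.
\item[(b)] The values $\sigma(\RR^2)$ of the two tiles add up to zero.
\item[(c)] Let $q^{\rm c}$ be the sum of all its forms. Then $\sg(q+q^{\rm c})=\sg(q|_{x=x'})$ for every form $q$ in $x$, $x'$ and variables which do not belong to the cable.
\end{itemize}
\end{lemma}

\begin{proof}
Map the given tile by a symmetry of $\TT$ onto the half containing the $a_j$. By (G1) and (G2), the image or its negative has gain at least $\gamma_0$. Add wires which occur in no form until each admissible edge carries exactly $n$, and apply Lemma \ref{lem:reg}. Let $w$ be the vector of all variables of this tile, and $G[w]$ the sum of its forms.

Let $b_j$ be the point at distance $j$ from $o$ on the short diagonal of the rhombus. The wires along the segments from $a_j$ to $b_j$, $0<j<L$, can be grouped into $M$ disjoint paths, $n$ for each $j$. Let $Xw\in\RR^M$ list the first wires of these paths and $Yw\in\RR^M$ the last ones.

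We claim that $G$ and $YG^{-1}X^\top$ may be assumed invertible. This condition says that a certain polynomial in the coefficients of the forms $q_a$ does not vanish. The polynomial is not identically zero. Indeed, let $G$ have the entries $1$ on the diagonal, $1/4$ between consecutive wires of a path, and $0$ elsewhere. This $G$ comes from admissible forms $q_a$. It is a direct sum of positive definite Jacobi matrices, so $YG^{-1}X^\top$ is diagonal with nonzero entries. An arbitrarily small perturbation of the $q_a$ therefore achieves the claim. By regularity it does not change $\sigma$.

On the other half put the negative of the mirror image of the tile in the short diagonal, with variables $w'$. By (G1) and (G2) it has the same gain, and (b) is clear. Put $n$ components of $y$ at each $b_j$, and add coupling terms at the points $a_j$, $a_j'$, $b_j$ so that
$$
q^{\rm c}=G[w]-G[w']+2x\cdot Xw-2x'\cdot Xw'+2y\cdot Y(w-w').
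$$
Eliminate $w$ and $w'$ by (S2). The signatures of $G$ and $-G$ cancel, and $q^{\rm c}$ is replaced by
$$
G^{-1}[X^\top x']-G^{-1}[X^\top x]+2y\cdot YG^{-1}X^\top(x'-x).
$$
Now (c) follows from (S3).
\end{proof}

\begin{prop}\label{prop:tiles}
For $k\ge0$ let $L=2m^k$ and $n=\kappa^k$. There is an $(L,n)$-tile without private variables whose gain is at least $k\,nL^2$.
\end{prop}

\begin{proof}
We allow private variables at first. For $k=0$ take the empty circuit. For the induction, let an $(L,n)$-tile of gain at least $\gamma_0$ be given. We construct an $(mL,\kappa n)$-tile $\CalB'$ with
\begin{equation}\label{eq:step}
\gamma(\CalB')\ge\kappa m^2(\gamma_0+nL^2).
\end{equation}

Let $L\CalC$ be the circuit of Lemma \ref{lem:plan}, dilated by $L$ together with its edges and rhombi. Take $M=n(L-1)$ copies of it, $n$ for each $0<j<L$. In the copies with index $j$, move each site along its edge to the point at distance $j$ from the end of colour $0$. For each wire of $\CalC$, split its $M$ copies into private variables $x,x'\in\RR^M$, and join these by a cable on the rhombus of the wire. This is possible because corresponding components of $x$ and $x'$ have equal distance from the common end of the two edges. Finally add uncoupled tiles of gain at least $\gamma_0$ until each of the $m^2$ triangles of side $L$ carries exactly $\kappa$ tiles. The only wires of the resulting circuit $\CalB'$ are those of the $\kappa m^2$ tiles. So $\CalB'$ is an $(mL,\kappa n)$-tile.

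We compare $\CalB'$ with the direct sum $\CalB''$ of all these tiles and of $M$ copies of $L\CalC$. Let $Q$ be a half plane or $\RR^2$. Call a variable of $L\CalC$ \emph{critical} if one of its sites is within distance $2L$ of $\partial Q$, and let $c(Q)$ be the number of critical variables. The edges of a noncritical variable, and its rhombus if it is a wire, lie entirely inside or entirely outside $Q$.

In the form $q_Q$ of $\CalB'$, set to zero all copies of critical private variables, and the variables $x,x',y$ of the cables of critical wires. By (S1) this changes the signature by at most $3Mc(Q)$. The tiles of these cables are now uncoupled. Every other cable lies outside $Q$, or it lies inside $Q$ and can be removed by Lemma \ref{lem:cable}(c). In both cases its two tiles contribute zero to $\sigma_{\CalB''}(Q)$. What remains, apart from uncoupled tiles, is $M$ copies of the form $q_Q$ of $L\CalC$ with the critical variables set to zero. Applying (S1) once more, we obtain
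$$
|\sigma_{\CalB'}(Q)-\sigma_{\CalB''}(Q)|\le4Mc(Q).
$$
In particular the two functions agree on $\RR^2$. A variable is critical for $\{\pm\lambda_i>t\}$ only for $t$ in an interval of length $5L$. So (G3) and Lemma \ref{lem:plan} give
\begin{align*}
\gamma(\CalB')&\ge\gamma(\CalB'')-6\cdot4M\cdot5L\,|\CalC|\\
&\ge\kappa m^2\gamma_0+ML\bigl(\gamma(\CalC)-120|\CalC|\bigr)\ \ge\ \kappa m^2(\gamma_0+2ML).
\end{align*}
Since $2M\ge nL$, this proves \eqref{eq:step} and completes the induction.

It remains to remove the private variables. After Lemma \ref{lem:reg} and a small perturbation, each $q_a$ is nondegenerate in the private variables at $a$. Eliminating them by (S2) changes $\sigma$ by an additive set function. By (G1) the gain is unchanged.
\end{proof}

\section{Optimality of the remainder}

We now turn tiles into operators of fixed range on a fixed Delone dynamical system. In this section $d\ge2$, and $c,C$ denote positive constants depending only on $d$.

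Let $\Gamma=\TT\times\ZZ^{d-2}\subset\RR^d$. We give its points coordinates $z\in\ZZ^d$, using two unit vectors at an angle of $60^\circ$ as a basis of $\TT$. Let $u:\ZZ\to\{0,1\}$ be the period doubling sequence: $u(l)$ is the parity of the exponent of $2$ in $l$, and $u(0)=0$. Fix a vector $\vartheta\ne0$ in the plane of $\TT$ with $(168+d)|\vartheta|<1/4$, and put
\begin{align*}
\omega_0:={}&\{z+i\vartheta:z\in\Gamma,\ 0\le i<168\}\\
&\cup\{z+(167+l)\vartheta:z\in\Gamma,\ 1\le l\le d,\ u(z_l)=1\}.
\end{align*}
Let $\Omega$ be the orbit closure of $\omega_0$. It is the suspension of a product of $d$ period doubling subshifts, one for each coordinate. It has finite local complexity, and it is minimal with a unique invariant probability measure $\mu$. For each $k$, the residue of $z$ modulo $2^k$ is determined by a bounded pattern of $\omega_0$ around $z$. See \cite[Chapter 4]{BG} for the underlying properties of $u$.

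Consider a matrix of finite range on the first part of $\omega_0$ which is periodic under $2^k\Gamma$. By the last property it extends to an operator on $\Oomega$ with locally determined kernel. For such an operator, averaging over $\mu$ amounts to averaging over translations modulo $2^k\Gamma$.

Our regions are
$$
Q_\ell:=\triangle_\ell\times[0,\ell)^{d-2},\qquad \triangle_\ell:=\{x\in\RR^2:\max_i\lambda_i(x)<\ell/(2\sqrt3)\}.
$$
The triangle $\triangle_\ell$ has side $\ell$, and $b^*(Q_\ell)$ is of order $\ell^{d-1}\log\ell$. For selfadjoint $A$ put
$$
\CalR_A(\ell):=\int_\Omega\sg(A_\omega|_{Q_\ell})\,d\mu(\omega)-|Q_\ell|\,\tau(\sgn A).
$$
Since $\sgn=1-\chi_{(-\infty,0]}-\chi_{(-\infty,0)}$, it follows from \eqref{eq:tau} that
\begin{equation}\label{eq:RD}
|\CalR_A(\ell)|\le2D_A(\ell),\qquad D_A(\ell):=\Bigl\|\int_\Omega n_\omega(Q_\ell)\,d\mu(\omega)-|Q_\ell|N_A\Bigr\|_\infty .
\end{equation}

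The parameter $j$ in the next proposition thins out the operator, so that infinitely many examples can be superposed.

\begin{prop}\label{prop:op}
For each integer $j\ge1$ and each $\ell\ge\ell_0(j)$ there is a selfadjoint operator $A=A^{j,\ell}$ on $\Oomega$, of range $2$ and norm $1$ and with locally determined kernel, such that:
\begin{itemize}
\item[(a)] $|\CalR_A(\ell)|\ge c\,2^{-j}\ell^{d-1}\log\ell$.
\item[(b)] For all $t\ge1$ we have $|\CalR_A(t)|\le C2^{-j}t^d$ and $|\CalR_A(t)|\le C_At^{d-1}$, where $C_A$ depends on $A$.
\item[(c)] Operators with different $j$ are supported on disjoint subsets of each $\omega$.
\end{itemize}
\end{prop}

\begin{proof}
Let $k$ be maximal such that $L=2m^k$ and $n=\kappa^k$ satisfy $2^jnL^2\le\ell$. For $\ell\ge\ell_0(j)$ we have $k\ge c\log\ell$. Put $\rho=2^jn$. Take the tile of Proposition \ref{prop:tiles}, with a corner at the origin. It has at most $2nL^2$ variables, all of them wires. Let $\sigma$ be the set function of its dilate by $\rho$, which has gain at least $k\rho nL^2$.

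\emph{Step 1: Averaging over translates of the triangle.} For a triangle $\triangle$ put
$$
\CalR(\sigma,\triangle):=\int_{\RR^2}\sigma(\triangle+x)\,dx-|\triangle|\,\sigma(\RR^2)=\int_{\RR^2}\sigma_0(\triangle+x)\,dx,
$$
where $\sigma_0(Q)=\sigma(Q)-\chi_Q(0)\sigma(\RR^2)$. The last integrand is at most $4nL^2$ in modulus. It vanishes unless the boundary of $\triangle+x$ meets $B_{\rho L}(0)$. For $\triangle=\pm\triangle_\ell$, and outside a set of $x$ of area $O(\rho^2L^2)$, at most one side meets this ball, and the triangle can be replaced by a half plane. Thus
$$
\CalR(\sigma,\pm\triangle_\ell)=\ell\sum_{i=1}^3\int_\RR\sigma_0(\{\pm\lambda_i<t\})\,dt+O(\rho^2nL^4).
$$
The two main terms differ by $\ell$ times the gain, and $\rho L^2\le\ell$. After reflecting the tile in the origin if necessary, we therefore have
\begin{equation}\label{eq:R1}
|\CalR(\sigma,\triangle_\ell)|\ge(k/2-C)\,\ell\rho nL^2 .
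\end{equation}

\emph{Step 2: A form of bounded range.} For each wire $v$ of the undilated tile choose one of its sites $a(v)$ and a number $i(v)\in\{0,\dots,n-1\}$, with distinct numbers for wires along the same edge. In lattice coordinates define the centre and the cross of $v$ by
\begin{align*}
z_v&=\rho\,a(v)+\bigl(2^ji(v)+2^{j-1}\bigr)(1,1),\\
X_v&=\{z_v+(t,0),\ z_v+(0,t):t\in\ZZ,\ |t|\le3\rho\}.
\end{align*}
If $v$ and $v'$ share a site, the coordinates of $z_v$ and $z_{v'}$ differ by less than $3\rho$. So $X_v$ and $X_{v'}$ intersect.

Introduce variables $x_{v,z}$ for $z\in X_v$ and $y_{v,z}$ for $z\in X_v\setminus\{z_v\}$, both located at $z$. Let $z^-$ be the neighbour of $z$ in $X_v$ in the direction of the centre. Let $F$ be the sum of the following terms:
\begin{itemize}
\item all products $y_{v,z}(x_{v,z}-x_{v,z^-})$;
\item for each monomial $\alpha\,x_vx_{v'}$ of each form $q_a$ of the tile, the term $\alpha\,x_{v,z}x_{v',z}$, with one chosen $z\in X_v\cap X_{v'}$.
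\end{itemize}
This form couples only variables at equal or neighbouring points. Let $\sigma_F(Q)$ be the signature of its restriction to the variables located in $Q$.

Let $Q$ be convex, and call $v$ critical if $\rho\,a(v)$ is within distance $10\rho$ of $\partial Q$. For noncritical $v$, the cross and the two dilated sites lie all inside or all outside $Q$. Eliminate the variables $y$ by (S3). A cross contained in $Q$ leaves one free variable. Any cross leaves at most two, since $Q$ meets its horizontal and its vertical bar in intervals. Set the variables of the critical crosses to zero. We obtain the form $q_Q$ of the dilated tile with the critical wires set to zero. By (S1), $|\sigma_F(Q)-\sigma(Q)|$ is at most three times the number of critical wires. In particular $\sigma_F(\RR^2)=\sigma(\RR^2)$. A given wire is critical for $\triangle_\ell+x$ on a set of $x$ of area $O(\rho\ell)$. Hence \eqref{eq:R1} holds for $\sigma_F$, with a larger $C$.

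\emph{Step 3: The operator.} A lattice point $z$ lies on at most $42$ horizontal bars. Indeed, $z_2$ determines $i(v)$ and $a(v)_2$, there are at most seven possible values of $a(v)_1$, and six edges meet at $a(v)$. So the variables at $z$ which belong to horizontal bars, centres included, can be moved to distinct points $z+i\vartheta$ with $0\le i<84$. In the same way we move those of the vertical bars to distinct points with $84\le i<168$. Let $\sigma'$ be the set function of $F$ with these locations. There are at most $C\rho nL^2$ variables, and each crosses the boundary of $\triangle_\ell+x$ for a set of $x$ of area $O(\ell)$. So \eqref{eq:R1} also holds for $\sigma'$.

Let $\Pi$ be a power of two in $[20\rho L,40\rho L)$. The translates of the matrix of $F$ by $\Pi\TT\times\ZZ^{d-2}$ have disjoint supports. Their direct sum, normalized to norm $1$, defines $A$. Since $A$ is a direct sum of finite blocks,
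$$
\CalR_A(t)=\frac{2\,t^{d-2}}{\sqrt3\,\Pi^2}\,\CalR(\sigma',\triangle_t).
$$
As $\rho nL^2/\Pi^2$ is of order $2^{-j}$, assertion (a) follows from \eqref{eq:R1}. The quantity $|\CalR(\sigma',\triangle_t)|$ is at most $2|\triangle_t|$ times the number of variables, which gives the first bound in (b). For fixed $F$ it is $O(t)$, as in Step 1, which gives the second. Finally, horizontal bars lie in rows $z_2\equiv2^{j-1}$ and vertical bars in columns $z_1\equiv2^{j-1}$ modulo $2^j$. These residue classes are disjoint for different $j$, which gives (c).
\end{proof}

\begin{theorem}\label{thm:lower}
Let $d\ge2$. On the minimal, uniquely ergodic system $\Oomega$ of finite local complexity defined above, the following holds.
\begin{itemize}
\item[(a)] For all large $\ell$,
$$
c\,\ell^{d-1}\log\ell\le\sup_A\Bigl\|\int_\Omega n_\omega(Q_\ell)\,d\mu(\omega)-|Q_\ell|N_A\Bigr\|_\infty\le C\,\ell^{d-1}\log\ell .
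$$
The supremum is over the selfadjoint operators of range $2$. It may be restricted to those with locally determined kernel.
\item[(b)] For every positive function $h$ with $h(\ell)=o(\log\ell)$ there is one selfadjoint operator $A$ of range $2$ such that
$$
\limsup_{\ell\to\infty}\frac1{\ell^{d-1}h(\ell)}\Bigl\|\int_\Omega n_\omega(Q_\ell)\,d\mu(\omega)-|Q_\ell|N_A\Bigr\|_\infty=\infty .
$$
\end{itemize}
\end{theorem}

\begin{proof}
(a) The upper bound is \eqref{eq:mean}. The lower bound follows from \eqref{eq:RD} and Proposition \ref{prop:op} with $j=1$.

(b) We choose $j_i$, $\ell_i$ and $A_i=A^{j_i,\ell_i}$ inductively. Start with $j_1=1$. For $i\ge2$ take $j_i>j_{i-1}$ with $2^{-j_i}\ell_{i-1}\le2^{-i}$. Given $j_i$, take $\ell_i\ge\ell_0(j_i)$ larger than $i$ and than all previous $\ell_{i'}$, and so large that
$$
c\,2^{-j_i}\log\ell_i\ge i\,h(\ell_i)+\sum_{i'<i}C_{A_{i'}}+C,
$$
with the constants of Proposition \ref{prop:op}. The series $A=\sum_i2^{-i}A_i$ converges in norm. So $A$ has a continuous kernel and range $2$. The summands have disjoint supports, and positive factors do not affect signatures. Hence $\CalR_A=\sum_i\CalR_{A_i}$, and Proposition \ref{prop:op} gives
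$$
\frac{|\CalR_A(\ell_i)|}{\ell_i^{d-1}}\ge c\,2^{-j_i}\log\ell_i-\sum_{i'<i}C_{A_{i'}}-C\sum_{i'>i}2^{-j_{i'}}\ell_i\ge i\,h(\ell_i).
$$
Now apply \eqref{eq:RD}.
\end{proof}

Because Theorem \ref{thm:lower} concerns the mean, the logarithm is not an effect of ergodic fluctuations. No other choice of a bounded measurable $f$ can improve the order in \eqref{eq:upper}: integration over $\Omega$ would force $\int f_\omega\,d\mu=N_A$ and then contradict part (b). For the same reason BMO cannot be replaced by $L^\infty$ in Theorem \ref{thm:bmo}.

The operator in part (b) depends on $h$, and its kernel is continuous but not locally determined. We have not decided whether a single operator can attain the order $\ell^{d-1}\log\ell$ itself along a sequence of scales.

\end{document}
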